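\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fB}{\mathfrak B}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Large solutions with rough density]{Global large solutions to the 3-D inhomogeneous Navier--Stokes system with rough density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two global existence results for the 3-D inhomogeneous incompressible Navier--Stokes system with large data. In the first one, the vertical component of the initial momentum is arbitrarily large in a critical anisotropic Besov space with any finite Lebesgue exponent. The density fluctuation has to be small in $L^\infty$ only, and the exponential in the smallness condition involves the first power of the large norm instead of its square. In the second one, we show that data varying slowly in one direction generate global strong solutions with no smallness condition at all on the density profile. This profile may have jumps of any size and need not converge at infinity, and no cancellation is required of the velocity.
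\end{abstract}
\maketitle

\section{Introduction}

We study the motion in $\R^3$ of an incompressible fluid with density $\rho$, velocity $u=(u^h,u^3)$, pressure $\Pi$ and viscosity $1$:
\begin{equation}\label{INS}
\left\{\begin{array}{l}
\p_t\rho+\dive(\rho u)=0,\\
\p_t(\rho u)+\dive(\rho u\otimes u)-\D u+\na\Pi=0,\\
\dive u=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
Global weak solutions of finite energy are described in \cite{Lions}, and the theory of unique solutions starts with Lady\v zenskaja and Solonnikov \cite{LS}. For bounded densities we shall use the following result of Paicu, Zhang and Zhang \cite[Theorem 1.2, Remarks 1.1 and 2.1]{PZZ}. If $\rho_0$ lies between two positive constants and $u_0\in H^1$ is divergence free, then \eqref{INS} has a unique maximal solution, which we call the \emph{strong solution}. It satisfies
$$u\in C([0,T^*);H^1),\qquad \p_tu,\ \na^2u\in L^2_{loc}([0,T^*);L^2),$$
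$\rho$ keeps its bounds, and $T^*=\infty$ unless $\|u(t)\|_{H^1}$ becomes unbounded.

The system is invariant under $(\rho,u)\mapsto(\rho,\la u)(\la^2t,\la x)$. Small data in spaces with this invariance were treated by Danchin \cite{Dan} and Abidi \cite{Abidi}, and for merely bounded densities by Zhang \cite{Zhang} and by Hao, Shao, Wei and Zhang \cite{HSWZ}. When the density is rough and the velocity has negative regularity, the natural datum is the projected momentum
$$m_0=\PP(\rho_0u_0),$$
where $\PP$ is the Leray projector. Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ} obtained global solutions when $\|\rho_0-1\|_{L^\infty}+\|m_0\|_{\dot B^{-1+3/p}_{p,\infty}}$ is small and $3<p<\infty$. For $C^2$ densities close to $1$ and small velocities in $BMO^{-1}$, see \cite{HNS}.

Our subject is large data. Paicu and Zhang \cite{PZ1} showed that $u_0^3$ may be large if $u_0^h$ and the density fluctuation are exponentially small. Huang, Paicu and Zhang \cite{HPZ} extended this to bounded densities, for velocities in the isotropic spaces $\dot B^{-1+3/p}_{p,r}$ with $p<3$. To state the anisotropic version and our own result, we need three critical norms.

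\begin{defi}
Let $\D^h_j$, $\D^v_k$ be the horizontal and vertical dyadic blocks. For $p,q\in[1,\infty]$ and $s\in(0,1]$, set
\begin{gather*}
\|m\|_{\fB^0_p}=\sum_{j,k\in\mathbb Z}2^{j(\frac2p-1)}2^{\frac kp}\|\D^h_j\D^v_km\|_{L^p},\qquad
\|m\|_{\dot B^{-1}_{\infty,q}}=\bigl\|\sqrt t\,\|e^{t\D}m\|_{L^\infty}\bigr\|_{L^q(\frac{dt}t)},\\
\|m\|_{\cN_s}=\sup_{y\in\R^3}\ \sup_{R\ge\sqrt t>0}t^{\frac{1-s}2}R^{s-\frac32}\|e^{t\D}m\|_{L^2(B(y,R))}.
\end{gather*}
\end{defi}

The last one is a Besov--Morrey norm of the type introduced in \cite{KY}. Bernstein's and H\"older's inequalities give
\begin{equation}\label{emb}
\fB^0_p\subset\cN_{2/p}\cap\dot B^{-1}_{\infty,1}\quad(2\le p<\infty),\qquad
\dot B^{-1+3/p}_{p,\infty}\subset\cN_{3/p}\quad(3<p<\infty),
\end{equation}
and $\cN_s\subset\dot B^{-1}_{\infty,\infty}$. Chemin, Paicu and Zhang \cite[Theorem 1.2]{CPZ} proved global well-posedness for $3<p\le r<6$, $p<4$ and $u_0\in\fB^0_p\cap\dot B^{-1+3/r}_{r,1}$ under the condition
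\begin{equation}\label{CPZ}
\bigl(\|\rho_0^{-1}-1\|_{\dot B^{3/p}_{p,1}}+\|u_0^h\|_{\fB^0_p}\bigr)\exp\bigl(C\|u_0^3\|^2_{\fB^0_p}\bigr)\le c.
\end{equation}

Our first theorem weakens this condition. By a \emph{weak solution with data $(\rho_0,m_0)$} we mean a pair $\rho\in L^\infty$, $u\in L^2_{loc}([0,\infty)\times\R^3)$ satisfying \eqref{INS} in the sense of distributions up to $t=0$. The momentum equation is tested against divergence free fields, with initial momentum $m_0$.

\begin{thm}\label{thA}
Let $s\in(0,1]$ and $q\in[1,\infty)$. There is a constant $C_0$ with the following property. Let $\rho_0\in L^\infty$, let $m_0\in\cN_s$ be divergence free, and assume that for some scalar $f_0\in\dot B^{-1}_{\infty,q}$,
\begin{equation}\label{small}
\begin{split}
&\|\rho_0-1\|_{L^\infty}+\|m_0-(0,0,f_0)\|_{\dot B^{-1}_{\infty,\infty}}\le\Gamma^{-C_0},\\
&\text{where}\quad\Gamma=\bigl(2+\|m_0\|_{\cN_s}\bigr)\exp\bigl(\|f_0\|^q_{\dot B^{-1}_{\infty,q}}\bigr).
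\end{split}
\end{equation}
\begin{enumerate}
\item If $m_0=\PP(\rho_0u_0)$ with $u_0\in H^1$ divergence free, then the strong solution is global, and
\begin{equation}\label{close}
\sup_{t>0,\ y\in\R^3}t^{\frac18}\|u(t)-e^{t\D}m_0\|_{L^4(B(y,\sqrt t))}\le\Gamma^{-1}.
\end{equation}
\item If $m_0$ is a limit in $\cN_s$ of divergence free $H^1$ fields, then there is a global weak solution with data $(\rho_0,m_0)$. It satisfies \eqref{close}, and $\p_tu$, $\na^2u$ belong to $L^2_{loc}((0,\infty)\times\R^3)$.
\end{enumerate}
\end{thm}

\begin{rmk}
(1) Take $q=1$, $s=2/p$ and $f_0=m_0^3$. By \eqref{emb} and the density of smooth fields in $\fB^0_p$, we get a global solution for every $p\in[2,\infty)$ as soon as
\begin{equation}\label{new}
\bigl(\|\rho_0-1\|_{L^\infty}+\|m_0^h\|_{\fB^0_p}\bigr)\exp\bigl(C\|m_0^3\|_{\fB^0_p}\bigr)\le c.
\end{equation}
For $3<p<4$, the product law of \cite[Lemmas 2.2 and 2.3]{CPZ} gives $\|m_0-u_0\|_{\fB^0_p}\le C\|\rho_0-1\|_{\dot B^{3/p}_{p,1}}\|u_0\|_{\fB^0_p}$. Hence, up to the values of the constants, \eqref{CPZ} implies \eqref{new}, even if the square is removed from \eqref{CPZ}.

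(2) The choice $f_0=0$ gives a small data result like that of \cite{HSWZZ}. For constant density, vertical components that are large in $\dot B^{-1}_{\infty,q}$ were considered by Fujii \cite{Fujii}, under different hypotheses on $u_0^h$.

(3) We do not claim uniqueness in the second assertion, and the endpoint $s=0$ is not covered.
\end{rmk}

We turn to data with one slow variable. Write $f^\e(x)=f(x_h,\e x_3)$, and let $z$ denote the third variable of a profile $f$. For constant density, Chemin and Gallagher \cite{CG} proved that
\begin{equation}\label{CGdata}
u_0=(v_0^h+\e w_0^h,\ w_0^3)^\e,\qquad \dive_hv_0^h=\dive w_0=0,
\end{equation}
generates a global solution when $\e$ is small. The results of \cite{GHZ}, \cite[Theorem 1.3]{CPZ} and \cite{PZ2} allow a density fluctuation of size $\e^\sigma$, with $\sigma>\frac14$ in \cite{CPZ}. The strongest result known to us is due to Chemin and Zhang \cite{CZ}. They take $\rho_0=1+\eta\varsigma_0^\e$ and $u_0=(v_0^h,0)^\e$ with Schwartz profiles such that
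$$\int_{\R^2}\varsigma_0v_0^h\,dx_h=\int_{\R^2}x_i\varsigma_0v_0^h\,dx_h=0\qquad(i=1,2,\ z\in\R),$$
and with $\eta$ independent of $\e$, but small in terms of the profiles. The stability result \cite{MXZ} for two-dimensional flows also requires an almost constant density.

We remove the smallness, the cancellation conditions and the smoothness of the density. We say that a bounded function $\varrho$ is \emph{uniformly continuous in the mean} if
\begin{equation}\label{mod}
\varpi(\la)=\sup_{|h|\le\la}\ \sup_{y\in\R^2,\,z\in\R}\int_{|x_h-y|<1}\bigl|\varrho\bigl((x_h,z)+h\bigr)-\varrho(x_h,z)\bigr|\,dx_h
\end{equation}
tends to $0$ with $\la$.

\begin{thm}\label{thB}
Let $\varrho$ lie between two positive constants and be uniformly continuous in the mean. Let $V=(V^h,V^3)\in H^1(\R^3)\cap L^\infty(\R_z;H^1(\R^2))$ satisfy $\dive_hV^h=0$. There is $\e_0>0$ such that, if $0<\e\le\e_0$, $\dive u_0=0$ and
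\begin{equation}\label{data}
\|\rho_0-\varrho^\e\|_{L^\infty}+\|u_0-V^\e\|_{H^1}\le\e_0,
\end{equation}
then the strong solution of \eqref{INS} is global.
\end{thm}

\begin{rmk}
(1) The data \eqref{CGdata} are covered by $V=(v_0^h,w_0^3)$, since $\|\e(w_0^h)^\e\|_{H^1}\le\sqrt\e\,\|w_0^h\|_{H^1}$. So \cite[Theorem 1.3]{CPZ} extends to all $\sigma\ge0$, and the global existence result of \cite{CZ} extends to every $\eta$, provided that the density stays away from zero.

(2) Uniformly continuous profiles satisfy \eqref{mod}. So do two-fluid profiles with an arbitrary density ratio, for instance with a spherical interface, or with an interface $x_1=\phi(x_2,z)$ where $\phi$ is uniformly continuous.

(3) Continuity in $z$ is what makes $\varrho^\e$ slowly varying. Horizontal translations in \eqref{mod} are used only in Lemma \ref{lemcomp}, to exclude oscillations that become arbitrarily fine at infinity. We do not know whether they can be dispensed with. Vacuum is not covered.
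\end{rmk}

Both proofs treat the density as the coefficient of an operator of order zero acting on $u$ itself. This operator is inverted by a Neumann series, whatever the size of the density. That idea, and the gain of integrability which comes with it, go back to Meyers \cite{Meyers}; they were used for rough densities by Danchin and Mucha \cite{DM}. The gain alone does not give the spatial decay needed to localize the problem near a height $x_3$. We obtain this decay by an iteration of Campanato type, for coefficients that are nearly independent of $x_3$ on average. The true density may lose this property at large times, because the flow displaces its fine structure. Its mollifications keep it at large enough scales, and we recover $u$ as a telescoping sum of solutions of mollified linear problems.

Section 2 contains the linear estimates. Theorems \ref{thA} and \ref{thB} are proved in Sections 3 and 4.

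\smallskip\noindent\textbf{Notations.} We write $\dive(j\otimes v)=\sum_i\p_i(j_iv)$ and $B_R=B(0,R)$. The norm of $L^\infty(\R_{x_3};L^p(\R^2))$ is denoted by $L^\infty_v(L^p_h)$, and $L^2_T(X)=L^2(0,T;X)$. Constants $C$, $c$ may change from line to line.

\section{Some estimates in weighted spaces}

Set
$$\cD F(t)=\int_0^t\PP e^{(t-t')\D}F(t')\,dt',\qquad\cB=\cD\dive,\qquad\cM=\p_t\cD=\PP+\D\cD.$$
Let $\rho=1-b$, and let $v$ be divergence free. Duhamel's formula for $\PP(\rho v)=v-\PP(bv)$ shows that
\begin{equation}\label{lin}
\p_t(\rho v)+\dive(j\otimes v)-\D v+\na\Pi=F,\qquad\PP(\rho v)|_{t=0}=m_0
\end{equation}
is equivalent to
\begin{equation}\label{int}
v=\cM(bv)-\cB(j\otimes v)+G,\qquad G=e^{t\D}m_0+\cD F.
\end{equation}
The operator $\cM$ is causal, with symbol $\frac{i\tau}{i\tau+|\xi|^2}\PP(\xi)$. It has norm at most $1$ on $L^2_T(L^2)$, and it is bounded on $L^2_T(L^4)$ by maximal regularity. By the Riesz--Thorin theorem, for each $\kappa\in(0,1)$ there is $\gamma\in(0,\frac18)$ such that, whenever $|b|\le1-\kappa$,
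\begin{equation}\label{Meyers}
S_b=\sum_{n\ge0}(\cM b)^n\ \text{ is bounded on }L^2_T(L^2)\text{ and on }L^2_T(L^{\bar q}),\qquad\frac1{\bar q}=\frac12-\gamma,
\end{equation}
with bounds depending only on $\kappa$.

\begin{defi}
Fix $\alpha<3$. A weight $W(x)=\omega(|x-x_0|)$ is \emph{admissible at scale $r$} if $\omega$ is positive and Lipschitz, $\omega(0)\ge1$, and $0\le-\omega'(\varsigma)\le\alpha\,\omega(\varsigma)/(r+\varsigma)$. We write $\|f\|_W^2=\int|f|^2W\,dx$, and $L^2_T(W)$ for the corresponding space-time norm.
\end{defi}

Such a weight satisfies $W(y)\le W(x)(1+|x-y|/r)^\alpha$. It belongs to the Muckenhoupt class $A_2$, with a constant depending only on $\alpha$. Therefore Mikhlin multipliers are bounded for $\|\cdot\|_W$ \cite{KW}. By Plancherel's theorem in time, $\cM$ and $\na^2\cD$ are bounded on $L^2_T(W)$.

An inequality between squared $L^2(0,\tau)$ norms which holds for all $\tau\le T$ remains true on $(0,T)$ with any nonincreasing weight in time, by the layer cake formula. This applies in particular to bounds for causal operators, and we use it without further mention.

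Fix $\beta\in(0,1)$ and $p\in(3,4]$, and define
\begin{gather*}
\|f\|^2_{X_0}=\int_0^T\|f(t)\|_W^2\,\frac{dt}{t^\beta},\qquad\|f\|_{X_2}=\|f\|_{X_0}+\|t\p_tf\|_{X_0}+\|t\na^2f\|_{X_0},\\
N_\la(f)=\sup_{y\in\R^3}\la^{1-\frac3p}\|f\|_{L^p(B(y,\la))}.
\end{gather*}
With $\nu=\frac12(1-\frac3p)>0$, we have
\begin{equation}\label{Nscale}
N_{\mu\la}(f)\le C(\mu^{2\nu}+\mu)N_\la(f)\qquad(\mu>0).
\end{equation}
In the next two lemmas, $W$ is admissible at a scale $r\ge\sqrt T$. The constants depend on $W$ only through $\alpha$.

\begin{lem}\label{lemprod}
For $\sqrt\tau\le r$ and $\la\le r$,
\begin{gather}
\|e^{\tau\D}(jf)\|_W+\sqrt\tau\|\na e^{\tau\D}(jf)\|_W\le C\sup_y\tau^{-\frac34}\|j\|_{L^2(B(y,\sqrt\tau))}\|f\|_W,\label{heat}\\
\|j\cdot\na f\|_W\le CN_\la(j)\bigl(\|\na^2f\|_W+\la^{-2}\|f\|_W\bigr),\label{adv}\\
\|\cB(j\otimes f)\|_{X_0}\le C\bigl\|N_{\sqrt t}(j(t))f\bigr\|_{X_0}.\label{bil}
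\end{gather}
If $N_1(j(t))\le K$ on $(0,T)$ and the extra time weight $e^{-\mu t}$ is inserted, then the norm of $\cB(j\otimes\cdot)$ on $X_0$, or on $L^2_T(W)$, is at most $C_TK\mu^{-\nu}$.
\end{lem}

\begin{proof}
Let $g_\tau$ be the heat kernel. Then \eqref{heat} follows from
$$|g_\tau*(jf)|^2\le(g_\tau*|j|^2)(g_\tau*|f|^2),\qquad g_\tau*W\le CW,\qquad\sqrt\tau|\na g_\tau|\le Cg_{2\tau}.$$
For \eqref{adv}, tile $\R^3$ with cubes $Q$ of side $\la$, on which $W$ is essentially constant. Use $\|j\|_{L^3(Q)}\le CN_\la(j)$ and $\|\na f\|_{L^6(Q)}\le C(\|\na^2f\|_{L^2(Q)}+\la^{-2}\|f\|_{L^2(Q)})$.

Next, \eqref{heat} gives
$$\|\cB(j\otimes f)(t)\|_W\le C\int_0^t\frac{N_{\sqrt{t-t'}}(j(t'))}{t-t'}\|f(t')\|_W\,dt'.$$
Put $t'=\varsigma t$. By \eqref{Nscale} and Minkowski's inequality, \eqref{bil} holds because
$$\int_0^1\Bigl[\Bigl(\frac{1-\varsigma}\varsigma\Bigr)^\nu+\Bigl(\frac{1-\varsigma}\varsigma\Bigr)^{\frac12}\Bigr]\frac{\varsigma^{\frac{\beta-1}2}}{1-\varsigma}\,d\varsigma<\infty.$$
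If $N_1(j)\le K$, the kernel is at most $C_TK(t-t')^{\nu-1}$, and Young's inequality gives the last assertion.
\end{proof}

\begin{lem}\label{lemreg}
Let $\rho=1-b$ with $|b|\le1-\kappa$, and assume that $S_b$ has norm at most $C_S$ on $L^2_T(W)$. The constants below may depend on $C_S$.
\begin{enumerate}
\item Let $v$ solve \eqref{lin} with $F=0$, and let $v,\p_tv,\na^2v\in L^2(\tau,T;L^2)$ for all $\tau>0$. If $K\ge2$ and $N_{\sqrt t}(j(t))+t\|\p_t\rho+\dive j\|_{L^\infty}\le K$, then
\begin{equation}\label{top}
\|v\|_{X_2}\le K^C\|v\|_{X_0}.
\end{equation}
\item If $(\rho,u)$ is a strong solution of \eqref{INS}, $r\ge1$ and $N_1(u(t))\le K$ on $(0,T)$, then
\begin{equation}\label{top0}
\|(\p_tu,\na^2u)\|_{L^2_T(W)}\le C\|\na u_0\|_W+C_K\|u\|_{L^2_T(W)}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be divergence free, with $Z(0)=0$ and $\rho\p_tZ-\D Z+\na\Pi=F$. Then $Z=\cD(b\p_tZ+F)$ and $\p_tZ=S_b\cM F$. Hence $\p_tZ$ and $\na^2Z$ are bounded by $F$, both in $L^2_T(W)$ and in $X_0$.

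For (1), take $Z=(t-\tau)_+v$, for which
$$F=1_{t>\tau}\,\rho v-j\cdot\na Z-(\p_t\rho+\dive j)Z.$$
By \eqref{Nscale} and \eqref{adv} with $\la=\mu\sqrt t$, $\mu\le1$,
$$\|j\cdot\na Z\|_W\le CK\mu^{2\nu}\bigl(\|\na^2Z\|_W+\mu^{-2}\|v\|_W\bigr).$$
Choose $\mu^{2\nu}=c/K$, absorb the first term, and let $\tau\to0$.

For (2), take $Z=u-e^{t\D}u_0$, so that $F=b\D e^{t\D}u_0-\rho u\cdot\na u$. Apply \eqref{adv} with $\la$ small. Finally, $\|\na^2e^{t\D}u_0\|_{L^2_T(W)}\le C\|\na u_0\|_W$ by the weighted energy estimate for the heat equation, since $|\na W|\le3W/r$ and $T\le r^2$.
\end{proof}

With $W=1$, the estimate \eqref{top0} and the energy identity bound $\|u(t)\|_{H^1}$. Thus
\begin{equation}\label{blow}
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}N_1(u(t))=\infty.
\end{equation}
We shall also use the inequalities
\begin{equation}\label{dt}
\frac d{dt}\|f\|_{L^2}^2\le2\|f\|_{L^2}\|\p_tf\|_{L^2},\qquad\frac d{dt}\|\na f\|_{L^2}^2\le2\|\p_tf\|_{L^2}\|\D f\|_{L^2}.
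\end{equation}
Apply them after a cutoff in time and space, and interpolate $L^p$ between $L^2$ and $H^1$. With $\theta=\frac3{2p}-\frac14$, this gives
\begin{equation}\label{trace}
\sup_{\frac34T\le t\le T}T^\nu\|f(t)\|_{L^p(B(x_0,\sqrt T))}\le CT^{\frac\beta2-\frac34}\|f\|_{X_0}^\theta\|f\|_{X_2}^{1-\theta}.
\end{equation}

We now come to the estimate which replaces the smallness of the density. The dependence of a function on $x_3$ at scale $R$ is measured by
$$\osc_R(b)=\sup_{y\in\R^3}\ \sup_{|h|\le2R}R^{-3}\int_{B(y,R)}|b(x+he_3)-b(x)|\,dx.$$
For $\ell\ge r$, $L>0$ and $\gamma$ as in \eqref{Meyers}, set
\begin{equation}\label{weights}
\omega(\varsigma)=\Bigl(1+\frac\varsigma r\Bigr)^{-\gamma}\Bigl(1+\frac\varsigma\ell\Bigr)^{-1},\qquad W=\omega(|x-x_0|),\qquad W^\sharp=W+\omega(L).
\end{equation}
Both weights are admissible at scale $r$, with $\alpha=1+\gamma$. Since $\int_0^\infty\omega$ and $L\omega(L)$ are at most $Cr^\gamma\ell^{1-\gamma}$,
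\begin{equation}\label{slab}
\|f\|_{W^\sharp}^2\le Cr\,(\ell/r)^{1-\gamma}\bigl(\|f\|^2_{L^\infty_v(L^2_h)}+L^{-1}\|f\|^2_{L^2}\bigr).
\end{equation}

\begin{lem}\label{lemkey}
There are positive constants $\delta$, $c$, $C_S$, depending only on $\kappa$, with the following property. Let $\sqrt T\le r\le\ell$, $|b|\le1-\kappa$, and assume that
\begin{equation}\label{flat}
\osc_R(b(t))\le\delta\qquad\text{for }0<t<T\text{ and }\ell<R\le L.
\end{equation}
Then $S_b$ has norm at most $C_S$ on $L^2_T(W^\sharp)$. If moreover $L\ge r$, and $f,g\in L^2_T(W)$ satisfy $f=\cM(bf)+g$, then
\begin{equation}\label{key}
\|f\|_{L^2_T(W)}\le C_S\|g\|_{L^2_T(W)}+C_S\|1_{|x-x_0|\ge cL}f\|_{L^2_T(W)}.
\end{equation}
\end{lem}

\begin{proof}
Take $x_0=0$. Write $\|f\|_{(R)}$ for the norm in $L^2((0,T)\times B_R)$, and put $E(R)=\|(1+|x|/R)^{-1}f\|_{L^2_T(L^2)}$. We first prove that, for $R\ge r$ and $\vartheta\le\frac12$,
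\begin{equation}\label{step}
\|f\|_{(\vartheta R)}\le C\Theta E(R)+C\|g\|_{(R)},
\end{equation}
where one may always take $\Theta=\vartheta^{3\gamma}$, and one may take $\Theta=\vartheta^{\frac12+2\gamma}+\delta^\gamma$ if $\ell<R\le L$. By scaling, we may assume that $R=1$ and $T\le1$.

\smallskip\noindent\textbf{Step 1.} \emph{Localization.} Let $\chi\in C_c^\infty(B_1)$ be equal to $1$ on $B_{1/2}$. Then
\begin{equation}\label{loc}
\chi f=\cM(b\chi f)+H+\chi g,\qquad H=\chi\cM(bf)-\cM(\chi bf).
\end{equation}
Let $v=\int_0^te^{(t-t')\D}(bf)\,dt'$, and write $\p_tv=\PP\p_tv+\na\pi$ with $\int_{B_1}\pi=0$. We have $\cM(bf)=\PP\p_tv$, and the heat equation satisfied by $\chi v$ gives $\PP(\chi\p_tv)=\cM(\chi bf-2\na\chi\cdot\na v-v\D\chi)$. Hence
$$H=\na\D^{-1}(\na\chi\cdot\PP\p_tv)+\PP(\pi\na\chi)-\cM(2\na\chi\cdot\na v+v\D\chi).$$
The weight $(1+|x|)^{-2}$ is admissible. So the norms of $v$, $\na^2v$, $\PP\p_tv$ and $\na\pi$ in $L^2((0,T)\times B_1)$ are at most $CE(1)$. Using Poincar\'e's inequality and the bound $\na\D^{-1}:L^{6/5}\to L^2$, we get
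\begin{equation}\label{H}
\|H\|_{L^2_T(H^1)}\le CE(1).
\end{equation}
By \eqref{loc}, $\chi f=S_bH+S_b(\chi g)$. Now \eqref{Meyers}, \eqref{H} and H\"older's inequality on $B_\vartheta$ give \eqref{step} with $\Theta=\vartheta^{3\gamma}$.

\smallskip\noindent\textbf{Step 2.} \emph{Better decay under \eqref{flat}.} Let $\bar b(t,x_h)=\frac12\int_{-1}^1b\,dx_3$. Let $\tilde b$ be equal to $b$ on $B_1$ and to $\bar b$ outside. Then $\|(\tilde b-\bar b)(t)\|_{L^{1/\gamma}}\le C\delta^\gamma$. Since $\chi f$ is supported in $B_1$, \eqref{loc} also gives $\chi f=S_{\tilde b}(H+\chi g)$. By \eqref{Meyers},
$$\|S_{\tilde b}H-S_{\bar b}H\|_{L^2_T(L^2)}=\bigl\|S_{\tilde b}\cM\bigl((\tilde b-\bar b)S_{\bar b}H\bigr)\bigr\|_{L^2_T(L^2)}\le C\delta^\gamma E(1).$$
The operator $S_{\bar b}$ commutes with vertical translations. By Bernstein's inequality and interpolation between $L^2$ and $L^6$,
$$\|\D^v_kS_{\bar b}H\|_{L^2_T(L^\infty_v(L^{\bar q}_h))}\le C2^{\frac k{\bar q}}\|\D_k^vH\|_{L^2_T(L^{\bar q})}\le C2^{\frac k{\bar q}}\min\bigl(1,2^{-k(1-3\gamma)}\bigr)E(1).$$
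This is summable over $k\in\mathbb Z$ because $\gamma<\frac14$. H\"older's inequality then gives $\|S_{\bar b}H\|_{(\vartheta)}\le C\vartheta^{\frac12+2\gamma}E(1)$, which completes the proof of \eqref{step}.

\smallskip\noindent\textbf{Step 3.} \emph{Summation over the scales.} Let $R$ run over the numbers $2^ir\le L$, $i\ge0$. The ratio $\omega(\vartheta R)/\omega(R)$ is at most $2\vartheta^{-\gamma}$ if $R\le\ell$, and at most $\vartheta^{-1-\gamma}$ in any case. Moreover,
$$1_{|x|<\vartheta L/2}\,W\le C\sum_R\omega(\vartheta R)1_{|x|<\vartheta R},\qquad\sum_R\omega(R)\Bigl(1+\frac{|x|}R\Bigr)^{-2}\le CW,$$
the second inequality because $0<\gamma<1$. Square \eqref{step}, multiply by $\omega(\vartheta R)$ and sum:
$$\|1_{|x|<\vartheta L/2}f\|^2_{L^2_T(W)}\le C\bigl(\vartheta^{3\gamma}+\delta^{2\gamma}\vartheta^{-1-\gamma}\bigr)\|f\|^2_{L^2_T(W)}+C_\vartheta\|g\|^2_{L^2_T(W)}.$$
Choosing first $\vartheta$ and then $\delta$ small, we obtain \eqref{key}.

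On the set $|x|\ge cL$ we have $W\le C\omega(L)$. So \eqref{key} and \eqref{Meyers} give the bound on $L^2_T(W^\sharp)$ when $L\ge r$. When $L<r$, the weight $W^\sharp$ is comparable to $1$ and \eqref{Meyers} suffices.
\end{proof}

\section{The proof of Theorem \ref{thA}}

In this section $p=4$, $\beta=\frac s2$ and $\alpha=3-s$. Constants depend only on $s$ and $q$, and may be absorbed in powers of $\Gamma\ge2$. Let $\e_1=\Gamma^{-C_0}$ and $\e_2=\Gamma^{-C_1}$, where $C_0\ge C_1\ge1$ will be chosen large.

Consider first a strong solution, and set $u_L=e^{t\D}m_0$, $w=u-u_L$, $b=1-\rho$. The function $N_{\sqrt t}(w(t))$ is continuous and tends to $0$ with $t$, because $w\in C([0,T^*);L^4)$. Assume that
\begin{equation}\label{bootA}
N_{\sqrt t}(w(t))\le\e_2\qquad\text{for }0<t\le T,
\end{equation}
with $T<T^*$. We shall show that $N_{\sqrt T}(w(T))\le\e_2/2$. By scaling we may take $T=1$. Fix $x_0$, and let $W=(1+|x-x_0|)^{-\alpha}$. Summing over dyadic balls in the definition of $\cN_s$, we find
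\begin{equation}\label{uL}
\|u_L(t)\|_W\le C\Gamma t^{\frac{s-1}2},\qquad\|u_L\|_{X_0}+\sqrt t\|u_L(t)\|_{L^\infty}\le C\Gamma.
\end{equation}
Define $\cL w=\cB(u_L\otimes w+w\otimes u_L)$. By \eqref{int},
\begin{equation}\label{eqw}
w+\cL w=Y:=\cM(bu)+\cB(bu\otimes u)-\cB(w\otimes w)-\cB(u_L\otimes u_L).
\end{equation}

\smallskip\noindent\textbf{Step 1.} \emph{The estimate of $Y$.} Since $\sqrt t\|u_L^h\|_{L^\infty}\le\e_1$, \eqref{bil} bounds by $C\e_1\Gamma$ the contribution of all entries of $u_L\otimes u_L$ except $(u_L^3)^2$. We split this last entry at a time $\tau$. By \eqref{bil} and \eqref{uL}, the part $t<\tau$ contributes at most $C\Gamma^2\tau^{s/4}$. For $t>\tau$ we use
$$\p_3(u_L^3)^2=-2u_L^3\dive_hu_L^h,\qquad\|\dive_hu_L^h(t)\|_{L^\infty}\le C\e_1/\tau,$$
and get a contribution at most $C\Gamma\e_1/\tau$. Take $\tau=\sqrt{\e_1}$, and estimate the other terms of $Y$ by $|b|\le\e_1$, \eqref{bil} and \eqref{bootA}. We obtain
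\begin{equation}\label{Y}
\|Y\|_{X_0}\le C\Gamma^2\bigl(\e_1^{s/8}+(\e_1+\e_2)\|w\|_{X_0}\bigr).
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{The inversion of $\mathrm{Id}+\cL$.} For $n\le0$, let $I_n=(2^{n-1},2^n]$ and
$$K_n=\sup_{I_n}\bigl(\sqrt t\|u_L\|_{L^\infty}+t\|\na u_L\|_{L^\infty}\bigr),\quad a_n=\|1_{I_n}w\|_{X_0},\quad y_n=\|1_{I_n}Y\|_{X_0}.$$
Since $\|e^{t\D}f_0\|_{L^\infty}$ is nonincreasing, \eqref{small} gives
\begin{equation}\label{Kn}
K_n\le C\e_1+k_n,\qquad\sum_nk_n^q\le C\|f_0\|^q_{\dot B^{-1}_{\infty,q}}\le C\log\Gamma.
\end{equation}
Let $\la=2^{-\beta/2}$. The bound $\|\PP e^{\tau\D}\dive F\|_W\le C\tau^{-1/2}\|F\|_W$ yields
$$\|1_{I_n}\cL(1_{I_i}w)\|_{X_0}\le C\la^{n-i}K_ia_i\qquad(i<n).$$
On $I_n$, write $w=\tilde Y+Z$ with $Z=-\cL(1_{I_n}w)$. By \eqref{eqw} and causality,
$$\|1_{I_n}\tilde Y\|_{X_0}\le y_n+CA_n,\qquad A_n:=\sum_{i<n}\la^{n-i}K_ia_i.$$
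The field $Z$ is divergence free and vanishes at time $2^{n-1}$. Since $\dive(u_L\cdot\na Z)=\dive(Z\cdot\na u_L)$, it solves
$$\p_tZ-\D Z+u_L\cdot\na Z+(2\PP-\mathrm{Id})(Z\cdot\na u_L)=-\PP\dive(u_L\otimes\tilde Y+\tilde Y\otimes u_L).$$
Multiply by $WZ$ and integrate by parts, in particular in the transport term. As $|\na W|\le3W$,
$$\frac d{dt}\|Z\|_W^2\le C(1+2^{-n}K_n)\|Z\|_W^2+C2^{-n}K_n^2\|\tilde Y\|_W^2\qquad\text{on }I_n.$$
It is here that the square in \eqref{CPZ} is avoided. Gronwall's lemma gives
$$a_n\le(1+CK_ne^{CK_n})\|1_{I_n}\tilde Y\|_{X_0}\le e^{CK_n}(y_n+CA_n),$$
and therefore
$$A_{n+1}=\la(A_n+K_na_n)\le\la e^{C'K_n}A_n+e^{C'K_n}y_n.$$
For $\e_1$ small, \eqref{Kn} and Young's inequality give $C'K_n\le\frac12|\log\la|+Ck_n^q$. Any product of $m$ consecutive factors $\la e^{C'K_n}$ is thus at most $\la^{m/2}\Gamma^C$. As $A_n\to0$ when $n\to-\infty$, we get $A_n\le\Gamma^C\sum_{i<n}\la^{(n-i)/2}y_i$. Taking $\ell^2$ norms,
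\begin{equation}\label{inv}
\|w\|_{X_0}\le\Gamma^C\|Y\|_{X_0}.
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{Conclusion.} If $C_1$ is large, \eqref{Y} and \eqref{inv} give $\|w\|_{X_0}\le\Gamma^C\e_1^{s/8}$. Since $|b|\le\e_1$, the series $S_b$ converges on $L^2_T(W)$. So \eqref{top} applies to $u$, and also to $u_L$ with $b=j=0$. It gives $\|u\|_{X_2}+\|w\|_{X_2}\le\Gamma^C$. By \eqref{trace} with $\theta=\frac18$, and since $x_0$ is arbitrary,
$$N_1(w(1))\le\Gamma^C\e_1^{s/64}\le\e_2/2$$
once $C_0$ is large enough. By continuity, \eqref{bootA} holds on $(0,T^*)$. Then \eqref{blow} gives $T^*=\infty$, and the first assertion is proved.

For the second one, let $m_0^n\to m_0$ in $\cN_s$, with $m_0^n\in H^1$ divergence free. Let $\rho_0^n$ be mollifications of $\rho_0$. The equation
$$u_0^n=\PP\bigl((1-\rho_0^n)u_0^n\bigr)+m_0^n$$
has a solution in $L^2$, which lies in $H^1$ because $\rho_0^n$ is Lipschitz. It satisfies $\PP(\rho_0^nu_0^n)=m_0^n$. After increasing $C_0$ by $1$, the first assertion applies to these data for large $n$.

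The resulting solutions are bounded in $X_2$ for each $T$. Hence they are bounded in $H^1_{loc}((0,\infty)\times\R^3)$, and the factor $t^{-\beta}$ prevents concentration at $t=0$. Along a subsequence, $u^n$ converges strongly in $L^2_{loc}([0,\infty)\times\R^3)$ and $\rho^n$ converges weakly-$*$ in $L^\infty$. This is enough to pass to the limit in \eqref{INS} and in the bounds. \qed

\section{The proof of Theorem \ref{thB}}

\subsection{Outline of the proof}

The change of unknowns $(\rho,u)\mapsto(\rho/A,Au)(At,x)$ preserves \eqref{INS}. So we may assume that $2\kappa\le\rho\le1$, for some $\kappa>0$ depending only on $\varrho$. Let $\gamma,\delta,C_S$ be given by \eqref{Meyers} and Lemma \ref{lemkey}. We fix
$$\beta=\frac12,\qquad\frac3p=1-\frac\gamma4,\qquad\text{so that}\quad2\theta=\frac12-\frac\gamma4.$$
Constants may now depend on $\varrho$ and $V$, but never on $\e$ or $\e_0$.

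For $R\ge1$, we have $\osc_R(\rho_0)\le C(\varpi(2\e R)+\e_0)$. We can therefore fix $h_*>0$ such that, for $\e_0$ small,
\begin{equation}\label{flat0}
\osc_R(\rho_0)\le\delta/4\qquad\text{for }1\le R\le L:=h_*/\e.
\end{equation}
Define
$$D(t)=\|e^{t\D}(\rho_0u_0)\|_{L^\infty_v(L^2_h)}+L^{-\frac12}\|e^{t\D}(\rho_0u_0)\|_{L^2},\qquad\bar D(T)^2=\frac1{\sqrt T}\int_0^TD(t)^2\frac{dt}{\sqrt t}.$$
By \eqref{data}, $D(t)\le CD_0(t)+C\e_0$, where
$$D_0(t)=\|e^{t\D_h}(\varrho V)\|_{L^\infty_v(L^2_h)}+\|e^{t\D_h}(\varrho V)\|_{L^2}.$$
The map $z\mapsto V(\cdot,z)\in L^2(\R^2)$ is $\frac12$-H\"older continuous and tends to $0$ at infinity. Thus $\|1_{|x_h|>R}\,\varrho V\|_{L^\infty_v(L^2_h)}\to0$ as $R\to\infty$, and it follows that $D_0(t)\to0$ as $t\to\infty$. Consequently,
\begin{equation}\label{Dbar}
\bar D(T)\le d(T)+C\e_0,\qquad d\text{ bounded},\qquad\lim_{T\to\infty}d(T)=0,
\end{equation}
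with a function $d$ that depends only on the profiles.

We shall propagate the three bounds
\begin{align}
&N_1(u(t))\le K&&\text{if }t\le t_1,\label{H1}\\
&N_{\sqrt t}(u(t))\le\eta&&\text{if }t>t_1,\label{H2}\\
&\int_0^t\int_{B(y,R)}|u|^2\,dx\,dt'\le K_2^2\,tR&&\text{if }y\in\R^3,\ R\ge\sqrt{1+t}.\label{H3}
\end{align}
The small constant $\eta$ is given by Lemma \ref{lemlin} and depends only on $\kappa$. The constants $K$ and $t_1$ come from the two-dimensional flows of Lemma \ref{lem2D}. Lemma \ref{lemtel} improves \eqref{H3}, and it improves \eqref{H2} after some time $t_2$. Up to time $t_2$, Lemma \ref{lemcomp} shows that $u$ is close to a two-dimensional flow near each height. The constants $K_2$, $t_2$ and $\e_0$ are chosen last, in this order.

\subsection{Technical lemmas}

\begin{lem}\label{lem2D}
For each $z_0\in\R$, \eqref{INS} has a global solution $(\bar\rho,\bar u)$, independent of $x_3$, with data $(\varrho,V)(\cdot,z_0)$. Let $\dot{\bar u}=\p_t\bar u+\bar u\cdot\na\bar u$. With norms taken on $\R^2$, and uniformly in $z_0$,
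\begin{gather*}
\sup_{t\ge0}\|\bar u(t)\|_{H^1}\le C,\qquad\lim_{t\to\infty}N_{\sqrt t}(\bar u(t))=0,\\
\|(\p_t\bar u,\dot{\bar u},\na^2\bar u,\sqrt t\,\na\dot{\bar u})\|_{L^2_T(L^2)}+\|\bar u\|_{L^1(0,T;W^{1,\infty})}\le C_T.
\end{gather*}
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{PZZ}, the two-dimensional system for $(\bar\rho,\bar u^h)$ has a global solution. On $(0,T)$, the fields $\p_t\bar u^h$, $\na^2\bar u^h$ and $\sqrt t\,\na\p_t\bar u^h$ are bounded in $L^2_T(L^2)$, and $\sqrt t\,\bar u^h$ is bounded in $L^\infty(0,T;H^2)$. The bounds depend only on $\kappa$, $T$ and the $H^1$ norm of the data. Since $\|\na(\bar u^h\cdot\na\bar u^h)\|_{L^2}\le C\|\bar u^h\|_{H^2}^2$, the bound on $\sqrt t\,\na\dot{\bar u}^h$ follows. The third component solves the linear equation $\bar\rho\dot{\bar u}^3=\D\bar u^3$. The computations below are justified by regularizing the data, as in \cite{PZZ}.

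The energy identity gives $\int_0^\infty\|\bar u\|_{L^4}^4dt\le C$. Let $\phi$ be any divergence free, three-component solution of
\begin{equation}\label{phi}
\bar\rho(\p_t\phi+\bar u\cdot\na\phi)-\D\phi+\na\Pi=0
\end{equation}
which is independent of $x_3$. Multiplying by $\p_t\phi$ and using the Stokes estimate, we get
$$\frac d{dt}\|\na\phi\|_{L^2}^2+c\|(\p_t\phi,\na^2\phi)\|^2_{L^2}\le C\|\bar u\|_{L^4}^4\|\na\phi\|_{L^2}^2.$$
Together with the energy identity for $\phi$, this gives the uniform $H^1$ bound on $\bar u$, the $L^2_T(L^2)$ bounds on $\p_t\bar u$, $\dot{\bar u}$, $\na^2\bar u$, and
\begin{equation}\label{smooth}
\|\phi(t)\|_{L^2}+\sqrt{t-t'}\,\|\na\phi(t)\|_{L^2}\le C\|\phi(t')\|_{L^2}\qquad(t'<t).
\end{equation}
Next,
$$\bar\rho(\p_t+\bar u\cdot\na)\dot{\bar u}^3-\D\dot{\bar u}^3=-\dive\bigl((\na\bar u+\na\bar u^T)\na\bar u^3\bigr).$$
The field under the divergence is bounded in $L^2$ by $C\|\na\bar u\|_{L^2}\|\na^2\bar u\|_{L^2}$. Multiplying by $t\dot{\bar u}^3$, we bound $\sqrt t\,\na\dot{\bar u}^3$. The Lipschitz bound then follows from
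$$\|\na^2\bar u\|_{L^4}\le C\|\dot{\bar u}\|_{L^4}\le C\|\dot{\bar u}\|_{L^2}^{1/2}\|\na\dot{\bar u}\|_{L^2}^{1/2}.$$

To prove the decay, let $\phi$ solve the adjoint problem on $(0,t)$, that is, \eqref{phi} with $+\D\phi$, with $\phi(t)=\bar u(t)$. It satisfies \eqref{smooth} with time reversed, and $\int\bar\rho\bar u\cdot\phi\,dx_h$ is constant in time. With $\bar m=(\varrho V)(\cdot,z_0)$ and any $\tau>0$,
\begin{align*}
\int\bar\rho|\bar u|^2(t)\,dx_h&=\int e^{\tau\D}\bar m\cdot\phi(0)\,dx_h+\int\bar m\cdot(1-e^{\tau\D})\phi(0)\,dx_h\\
&\le C\bigl(D_0(\tau)+\sqrt{\tau/t}\,\bigr)\|\bar u(t)\|_{L^2}.
\end{align*}
Taking $\tau=\sqrt t$, we see that $\|\bar u(t)\|_{L^2}\to0$ uniformly in $z_0$. Finally, by \eqref{smooth} and the Gagliardo--Nirenberg inequality,
$$N_{\sqrt t}(\bar u(t))\le Ct^{\frac12-\frac1p}\|\bar u(t)\|_{L^p}\le C\|\bar u(t/2)\|_{L^2}.\qedhere$$
\end{proof}

\begin{lem}\label{lemlin}
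There is $\eta>0$, depending only on $\kappa$, with the following property. Let $b$ and $W^\sharp$ be as in Lemma \ref{lemkey}, and use the weight $W^\sharp$ in $X_0$. Assume that $t_1\ge1$, and that on $(0,T)$
$$N_1(j(t))\le2K\ \text{ for }t\le t_1,\qquad N_{\sqrt t}(j(t))\le2\eta\ \text{ for }t>t_1.$$
Then for each $G\in X_0$ the equation $v=\cM(bv)-\cB(j\otimes v)+G$ has a unique solution in $X_0$, and
$$\|v\|_{X_0}\le C(\kappa,K,t_1)\|G\|_{X_0}.$$
The same holds with the weight $1$, without assumption \eqref{flat}.
\end{lem}

\begin{proof}
The equation reads $v=S_b(G-\cB(j\otimes v))$. By the last assertion of Lemma \ref{lemprod}, this is a contraction once a weight $e^{-\mu t}$ is inserted, with $\mu$ large depending on $T$. This gives existence and uniqueness. The same argument on $(0,\min(T,t_1))$ gives $\|1_{t\le t_1}v\|_{X_0}\le C(\kappa,K,t_1)\|G\|_{X_0}$. On the whole interval, \eqref{bil} and \eqref{Nscale} give
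$$\|v\|_{X_0}\le C_S\|G\|_{X_0}+CC_S\bigl(\eta\|v\|_{X_0}+K\sqrt{t_1}\,\|1_{t\le t_1}v\|_{X_0}\bigr).$$
It suffices to take $CC_S\eta\le\frac12$.
\end{proof}

We fix this $\eta$. By Lemma \ref{lem2D}, we can then fix $K$ and $t_1\ge1$ such that $N_1(V^\e)\le K/2$ and, for all $z_0$,
\begin{equation}\label{Kt1}
N_1(\bar u(t))\le K/2\quad(t\ge0),\qquad N_{\sqrt t}(\bar u(t))\le\eta/2\quad(t\ge t_1).
\end{equation}

\begin{lem}\label{lemtel}
Let $K_2\ge1$ and $T<T^*$, and assume that \eqref{H1}--\eqref{H3} hold on $(0,T]$. There is $C_2$, independent of $K_2$ and $T$, such that
\begin{align}
\|u\|_{L^2((0,T)\times B(x_0,r))}&\le C_2\sqrt{K_2}\,\bar D(T)\sqrt{Tr}&&(x_0\in\R^3,\ r\ge\sqrt{1+T}),\label{tel1}\\
N_{\sqrt T}(u(T))&\le C_2\sqrt{K_2}\,\bar D(T)&&(T\ge1).\label{tel2}
\end{align}
\end{lem}

\begin{proof}
All constants in this proof are independent of $K_2$, $T$, $r$, $x_0$ and $k$.

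\smallskip\noindent\textbf{Step 1.} \emph{Mollified coefficients.} Choose a real Schwartz function $\chi$ such that $\hat\chi=1$ on $B_1$, $\hat\chi$ is supported in some ball $B_A$, and $\|\chi\|_{L^1}\le1+\kappa$. For instance, take $\chi=\varphi+\psi-\varphi*\psi$, where $\varphi$ and $\psi$ have compact spectrum, $\hat\psi=1$ on $B_1$, and $\varphi\ge0$ has integral $1$ and is sufficiently concentrated. Let $P_\la=\hat\chi(D/\la)$. For $k\ge0$ and $b=1-\rho$, set
$$\la_k(t)=2^k/\sqrt t,\qquad b^k=P_{\la_k}b,\qquad\rho^k=1-b^k,\qquad j^k=P_{\la_k}(\rho u).$$
Then $|b^k|\le(1+\kappa)(1-2\kappa)\le1-\kappa$, and $N_\la(j^k)\le2N_\la(u)$ for all $\la$. The function
$$c^k:=\p_t\rho^k+\dive j^k=(\p_tP_{\la_k(t)})\rho$$
satisfies $|c^k|\le C/t$, and its spectrum lies in $|\xi|\ge\la_k(t)$.

We have $\rho^k(t)=P_{\la_k(t)}\bigl(\rho_0-\dive\int_0^t\rho u\,dt'\bigr)$. By \eqref{H3},
\begin{equation}\label{disp}
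\sup_yR^{-3}\int_0^t\int_{B(y,R)}|u|\,dx\,dt'\le CK_2\,t/R\qquad(R\ge\sqrt{1+t}).
\end{equation}
This seminorm and $\osc_R$ are translation invariant. With \eqref{flat0}, we deduce that
$$\osc_R(b^k(t))\le\frac\delta2+CK_2\frac{2^k\sqrt t}R\qquad(\sqrt{1+t}\le R\le L).$$
Hence both $b^k$ and $b^{k+1}$ satisfy \eqref{flat} with $\ell=\ell_k:=\Lambda2^kr$, where $\Lambda=CK_2\ge1$. Let $X_0^k$, $X_2^k$ be the spaces built on the corresponding weight $W^\sharp$. By \eqref{slab}, the field $u_L=\PP e^{t\D}(\rho_0u_0)$ satisfies
\begin{equation}\label{free}
\|u_L\|_{X_0^k}\le CM_k,\qquad M_k:=2^{\frac{k(1-\gamma)}2}\sqrt{K_2r}\;T^{\frac14}\bar D(T).
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{Mollified problems.} Let $v^k$ be the solution, given by Lemma \ref{lemlin}, of
$$v^k=\cM(b^kv^k)-\cB(j^k\otimes v^k)+u_L.$$
It is regular for $t>0$. Indeed, let $\zeta(t)$ be smooth and vanish near $0$. The coefficients $j^k$, $c^k$ are bounded away from $t=0$. So the problem
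$$\rho^k\p_tZ+j^k\cdot\na Z+c^kZ-\D Z+\na\Pi=\zeta'\rho^kv^k,\qquad\dive Z=0,$$
has a solution vanishing near $t=0$ with $\p_tZ,\na^2Z\in L^2_T(L^2)$: use $S_{b^k}$, and absorb the lower order terms with a weight $e^{-\mu t}$. By the uniqueness in Lemma \ref{lemlin}, $Z=\zeta v^k$. Now Lemma \ref{lemlin} and \eqref{top} give
\begin{equation}\label{vk}
\|v^k\|_{X_2^k}+\|v^{k+1}\|_{X_2^k}\le CM_k.
\end{equation}
The difference $u-v^k$ solves the equation of $v^k$ with $u_L$ replaced by
$$\cM((b-b^k)u)-\cB((\rho u-j^k)\otimes u).$$
As $u\in C([0,T];L^2\cap L^4)$, this source tends to $0$ in the unweighted space $X_0$, by dominated convergence. Therefore $v^k\to u$ in $L^2_T(L^2)$.

\smallskip\noindent\textbf{Step 3.} \emph{Differences.} We claim that
\begin{equation}\label{dk}
\|v^{k+1}-v^k\|_{X_0^k}\le C4^{-k}M_k.
\end{equation}
Set $\tilde b=b^{k+1}-b^k$, and define $\tilde j$, $\tilde c$ in the same way. Their spectra lie in $|\xi|\ge\la_k(t)$. The difference $v^{k+1}-v^k$ solves the equation of $v^{k+1}$ with $u_L$ replaced by $G[v^k]$, where
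$$G[v]=\cM(\tilde bv)-\cB(\tilde j\otimes v).$$
By Lemma \ref{lemlin} and \eqref{vk}, it is enough to prove that $\|G[v]\|_{X_0^k}\le C4^{-k}\|v\|_{X_2^k}$. We may assume that $v$ vanishes near $t=0$. Indeed, cutoffs of the form $\zeta(t/\tau)$ are uniformly bounded on $X_2^k$, and $G$ is continuous on $X_0^k$.

Write $v=v'+v''$ with $v'=P_{\la_k/(2A)}v$. By the multiplier theorem,
$$\|v''\|_{X_0^k}\le C4^{-k}\|t\na^2v\|_{X_0^k},\qquad\|v'\|_{X_2^k}\le C\|v\|_{X_2^k}.$$
The first inequality and \eqref{bil} give the desired bound for $G[v'']$. For $v'$ we use the nonconservative form
$$G[v']=\cD F,\qquad F=\tilde b\,\p_tv'-\tilde j\cdot\na v'-\tilde c\,v'.$$
By \eqref{adv}, $\|tF\|_{X_0^k}\le C\|v\|_{X_2^k}$. The spectrum of $F(t')$ lies in $|\xi|\ge\la_k(t')/2$, so
$$\|\PP e^{(t-t')\D}F(t')\|_{W^\sharp}\le Ce^{-c4^k(t-t')/t'}\|F(t')\|_{W^\sharp}.$$
Putting $t'=\varsigma t$ and using Minkowski's inequality, we obtain
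$$\|\cD F\|_{X_0^k}\le C\|tF\|_{X_0^k}\int_0^1e^{-c4^k\frac{1-\varsigma}\varsigma}\varsigma^{-\frac54}\,d\varsigma\le C4^{-k}\|tF\|_{X_0^k}.$$
This proves \eqref{dk}.

\smallskip\noindent\textbf{Step 4.} \emph{Summation.} Write $u=v^0+\sum_{k\ge0}(v^{k+1}-v^k)$. All the weights are bounded below on $B(x_0,r)$. So \eqref{free}, \eqref{vk} and \eqref{dk} give
$$\|u\|_{L^2((0,T)\times B(x_0,r))}\le CT^{\frac14}\sum_k4^{-k}M_k,$$
which implies \eqref{tel1}. If $T\ge1$, take $r=\sqrt{1+T}$ and apply \eqref{trace} to each term:
$$T^\nu\|u(T)\|_{L^p(B(x_0,\sqrt T))}\le CT^{-\frac12}\sum_k4^{-k\theta}M_k\le C\sqrt{K_2}\,\bar D(T)\sum_k2^{-\frac{k\gamma}4}.$$
Since $x_0$ is arbitrary, \eqref{tel2} follows.
\end{proof}

\begin{lem}\label{lemcomp}
Fix $K_2\ge1$ and $t_2\ge t_1$. Let $T\le t_2$, $T<T^*$, and assume that \eqref{H1}--\eqref{H3} hold on $(0,T]$. For $x_0\in\R^3$, let $\bar u$ be the flow of Lemma \ref{lem2D} with $z_0=\e x_{0,3}$. Then
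$$\sup_{t\le T}\|u(t)-\bar u(t)\|_{L^p(B(x_0,\sqrt{t_2}))}=o(1)\qquad\text{as }\e_0\to0,$$
uniformly in $\e$, $T$, $x_0$ and the data satisfying \eqref{data}.
\end{lem}

\begin{proof}
Here constants may depend on $K_2$ and $t_2$.

\smallskip\noindent\textbf{Step 1.} \emph{The true density satisfies \eqref{flat}.} Let $\tilde\rho$ be a mollification of $\rho_0$ at a scale $h\le1$. By renormalization \cite{DL},
$$\p_t|\rho-\tilde\rho|+\dive(u|\rho-\tilde\rho|)\le|u||\na\tilde\rho|\le C|u|/h.$$
Test this with a cutoff at a scale $R\ge\sqrt{1+t_2}$, and use \eqref{mod} and \eqref{disp}:
$$\sup_yR^{-3}\int_{B(y,R)}|\rho(t)-\rho_0|\,dx\le C'(\varpi(h)+\e_0)+\frac C{hR},$$
with an absolute constant $C'$. Choose $h$ small, then $\ell\ge\sqrt{1+t_2}$ large, then $\e_0$ small. By \eqref{flat0}, $b=1-\rho$ satisfies \eqref{flat}, and $L\ge\ell$. We use the weights \eqref{weights} with $r=\ell$, so that $W=(1+|x-x_0|/\ell)^{-1-\gamma}$.

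By \eqref{data} and \eqref{slab}, $\|\na u_0\|_{W^\sharp}\le C$. By \eqref{H3} and the energy bound $\|u(t)\|^2_{L^2}\le C/\e$, we have $\|u\|_{L^2_T(W^\sharp)}\le C$. Hence \eqref{top0} gives
\begin{equation}\label{ureg}
\|(\p_tu,\na^2u)\|_{L^2_T(W)}\le C.
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{The equations for the difference.} Set $w=u-\bar u$ and $\sigma=\rho-\bar\rho$. Then
\begin{gather*}
\p_t\sigma+\bar u\cdot\na\sigma=-\dive(\rho w),\\
\p_t(\rho w)+\dive(\rho u\otimes w)-\D w+\na\Pi'=-\sigma\dot{\bar u}-\rho w\cdot\na\bar u.
\end{gather*}
The field $w$ has infinite energy, but it belongs to $L^2_T(W)$. The Helmholtz decomposition is unique in $L^2(W)$, since this space contains no nonzero harmonic field. So the form \eqref{int} remains valid:
\begin{equation}\label{wint}
w=\cM(bw)-\cB(\rho u\otimes w)+\PP e^{t\D}(\rho_0w(0))-\cD(\sigma\dot{\bar u}+\rho w\cdot\na\bar u).
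\end{equation}
As in the uniqueness proof of \cite{HSWZ}, we measure $\sigma$ in a negative norm. Let $\Phi_{t,t'}$ be the flow of $\bar u$ from time $t'$ to time $t$. It preserves the measure, and both its gradient and its displacement are bounded. Testing the equation for $\sigma$ with functions transported by $\bar u$, we find $\sigma=\sigma_1+\dive\Xi$, where
$$\sigma_1(t)=\sigma(0)\circ\Phi_{0,t},\qquad\Xi(t)=-\int_0^t\bigl(\na\Phi_{t,t'}\,(\rho w)(t')\bigr)\circ\Phi_{t',t}\,dt'.$$
In particular $\|\Xi(t)\|_W\le C\sqrt t\,\|w\|_{L^2_t(W)}$, and
$$\sigma\dot{\bar u}=\sigma_1\dot{\bar u}+\dive(\Xi\otimes\dot{\bar u})-\Xi\cdot\na\dot{\bar u}.$$

\smallskip\noindent\textbf{Step 3.} \emph{The terms which are linear in $w$.} The function $g(t)=\sqrt t\,\|\dot{\bar u}(t)\|_{H^1(\R^2)}$ is bounded in $L^2(0,t_2)$. For $\tau\le t_2$, \eqref{heat} gives
\begin{align*}
\|e^{\tau\D}(\rho w\cdot\na\bar u)\|_W&\le C\tau^{-\frac12}\|\na\bar u\|_{L^2(\R^2)}\|w\|_W,\\
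\|e^{\tau\D}(\Xi\cdot\na\dot{\bar u})\|_W&\le C\tau^{-\frac12}\|\na\dot{\bar u}\|_{L^2(\R^2)}\|\Xi\|_W,\\
\|e^{\tau\D}\dive(\Xi\otimes\dot{\bar u})\|_W&\le C\tau^{-\frac34}\|\dot{\bar u}\|_{L^4(\R^2)}\|\Xi\|_W.
\end{align*}
At time $t'$, the last two are at most $C\tau^{-3/4}g(t')\|w\|_{L^2_{t'}(W)}$. Put $\|w\|_\mu=\|e^{-\mu t/2}w\|_{L^2_T(W)}$ with $\mu\ge1$, and note that $e^{-\mu t'/2}\|w\|_{L^2_{t'}(W)}\le\|w\|_\mu$. By Young's inequality, these three terms contribute at most $C\mu^{-1/4}\|w\|_\mu$ to \eqref{wint}. By Lemma \ref{lemprod}, $\|\cB(\rho u\otimes w)\|_\mu\le C\mu^{-\nu}\|w\|_\mu$. Applying \eqref{key} and fixing $\mu$ large, we obtain
\begin{equation}\label{west}
\|w\|_{L^2_T(W)}\le C\Bigl(\|w(0)\|_W+\int_0^T\|\sigma_1\dot{\bar u}\|_W\,dt+\|1_{|x-x_0|\ge cL}w\|_{L^2_T(W)}\Bigr).
\end{equation}

\smallskip\noindent\textbf{Step 4.} \emph{The source terms are $o(1)$.} The H\"older continuity of $V$ gives
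$$\|w(0)\|_W^2\le C\e_0^2+C\int_\R\frac{\min(1,\e|\varsigma|)}{(1+|\varsigma|)^{1+\gamma}}\,d\varsigma=o(1).$$
Let $Q$ be a unit cube at vertical distance $\varsigma$ from $x_0$. The displacement is bounded, so \eqref{mod} and \eqref{data} give $\|\sigma_1(t)\|^4_{L^4(Q)}\le C(\e_0+\varpi(\e(\varsigma+C)))$. On each horizontal layer of cubes, $\sum_Q\|\dot{\bar u}\|^2_{L^4(Q)}\le C\|\dot{\bar u}\|_{L^2(\R^2)}\|\dot{\bar u}\|_{H^1(\R^2)}$. Hence
$$\|\sigma_1\dot{\bar u}\|_W^2\le C\|\dot{\bar u}\|_{L^2(\R^2)}\frac{g(t)}{\sqrt t}\int_0^\infty\frac{\bigl(\e_0+\varpi(\e(\varsigma+C))\bigr)^{1/2}}{(1+\varsigma)^{1+\gamma}}\,d\varsigma.$$
The last integral is $o(1)$ by dominated convergence, and $(\|\dot{\bar u}\|_{L^2}\,g)^{1/2}t^{-1/4}$ is bounded in $L^1(0,t_2)$. Finally, estimating $u$ and $\bar u$ separately,
$$\|1_{|x-x_0|\ge cL}w\|^2_{L^2_T(W)}\le C\bigl(L^{-1-\gamma}\e^{-1}+L^{-\gamma}\bigr)\le C\e^\gamma.$$
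So \eqref{west} gives $\|w\|_{L^2_T(W)}=o(1)$.

By \eqref{ureg} and Lemma \ref{lem2D}, $\p_tw$ and $\na^2w$ are bounded in $L^2_T(W)$. The datum $w(0)$ is bounded in $H^1(B(x_0,2\ell))$ and is $o(1)$ in $L^2(B(x_0,2\ell))$. After a cutoff in space, \eqref{dt} shows that $w(t)$ is $o(1)$ in $L^2(B(x_0,\ell))$ and bounded in $H^1(B(x_0,\ell))$, uniformly on $[0,T]$. We conclude by interpolation.
\end{proof}

\subsection{End of the proof of Theorem \ref{thB}}

By \eqref{Dbar}, we can choose $K_2\ge1$ so large that
$$C_2\sqrt{K_2}\,\sup_T\bar D(T)\le K_2/2,\qquad\sup_{y,\,R\ge1}R^{-\frac12}\|u_0\|_{L^2(B(y,R))}\le K_2/2.$$
Then we choose $t_2\ge t_1$ such that $C_2\sqrt{K_2}\,d(T)\le\eta/2$ for $T\ge t_2$. Finally, we take $\e_0$ small.

Let $T^+$ be the supremum of the times $T<T^*$ such that \eqref{H1}--\eqref{H3} hold on $(0,T]$. Since $u\in C([0,T^*);H^1)$ and $N_1(u_0)\le K/2+C\e_0$, we have $T^+>0$. Let $T<T^+$.
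\begin{itemize}
\item By \eqref{tel1}, the bound \eqref{H3} holds at time $T$ with $K_2/2$ in place of $K_2$.
\item If $T\le t_2$, Lemma \ref{lemcomp} and \eqref{Kt1} give $N_1(u(T))\le3K/4$. If in addition $T\ge t_1$, they give $N_{\sqrt T}(u(T))\le3\eta/4$.
\item If $T\ge t_2$, then \eqref{tel2} and \eqref{Dbar} give $N_{\sqrt T}(u(T))\le3\eta/4$.
\end{itemize}
If $T^+<T^*$, then the hypotheses also hold on $(0,T^+]$, and so these improved bounds hold at $T=T^+$. By the continuity of $u$ in $H^1$, the bounds \eqref{H1}--\eqref{H3} would then persist beyond $T^+$, a contradiction. Hence $T^+=T^*$, and $N_1(u(t))\le\max(K,\eta)$ on $(0,T^*)$. By \eqref{blow}, $T^*=\infty$. \qed

\end{document}
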